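\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}
\newcommand{\dH}{\dim_{\mathrm H}(\Xi)}
\newcommand{\dM}{\dim_{\mathrm M}(\mathfrak C)}
\newcommand{\dP}{\dim_{\mathrm P}(\mathfrak C)}
\newcommand{\A}{\mathsf A}
\newcommand{\C}{\mathsf C}
\newcommand{\U}{\mathsf U}
\newcommand{\B}{\mathbf B}
\newcommand{\w}{\mathbf w}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\title{Percolation universality classes on hierarchical lattices:\\ counterexamples without certificates}
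\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neroli recently proved that substitution-multiplicative dimensions do not classify critical percolation on hierarchical lattices, and that one triple of critical dimensions occurs at infinitely many pairwise incommensurate scales. The second proof is computer-assisted. We prove both theorems by hand, enumerating no graph with more than five edges. The first reduces to the determinant of a commutator. The second follows from a realisation theorem: within explicit ranges and subject to three congruences, the length, volume, mass and pivotal multipliers of a rule can be prescribed independently.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchical lattices entered statistical physics as graphs on which real-space renormalisation is exact~\cite{BO,GK}. In 1986, Hauser and Saxena~\cite{HS} observed that two such lattices of equal dimension can have different percolation exponents. Hambly and Kumagai~\cite{HK} later described the critical cluster of the diamond lattice by a multitype recursion, and Alves, Baldasso, Moreira and Teixeira~\cite{ABMT} treated general rule graphs.

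In 2026, Neroli~\cite{N2} characterised critical-exponent universality classes by three dimensions and proved two main theorems about them. The first says that no family of substitution-multiplicative dimensions determines the class. Its proof enumerates $8192$ configurations and multiplies the resulting matrices. The second says that one class contains infinitely many pairwise incommensurate scales. Its proof requires allocations of leaves in ternary trees of depths $424$ and $936$, which are stored in an external repository and verified by computer.

We give complete proofs of both theorems that need no such data. For the second, we build a graph whose multipliers are correct up to a bounded error, and then remove the error by a digit expansion.

\subsection{A key example}

The Wheatstone bridge $W$ has terminals $s,t$ and edges $su,vt,ut,sv,uv$. As in~\cite{N2}, the graph $W(X,Y,Z)$ has copies of $X$ in place of $su,vt$, copies of $Y$ in place of $ut,sv$, and a copy of $Z$ in place of $uv$. With $E$ a single edge, put
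\[
 W_1:=W(W,E,E),\quad W_2:=W(E,E,W),\qquad
 \Gamma_0(Z):=W(W_2,W_2,Z),\quad \Gamma_1(Z):=W(W_1,W,Z).
\]
Both $\Gamma_0(E)$ and $\Gamma_1(E)$ have $37$ edges and critical point $1/2$, but their expected numbers of pivotal edges are $343/128$ and $373/128$. The choice between $\Gamma_0$ and $\Gamma_1$ is thus a \emph{switch}, which alters the critical behaviour at a fixed number of edges. Nested switches act through successive powers of one contracting matrix, so they can serve as digits.

\subsection{Edge iterated graph systems}

We use the setting of~\cite{N2}.

\begin{definition}
A \emph{rule} is a finite connected simple graph $R$ with terminals $s,t$ such that every edge lies on a simple $s$--$t$ path, the terminals are not adjacent, no single edge separates them, and some involutive automorphism exchanges them. Its \emph{scale} $\ell(R)$ is the distance between the terminals, and $m(R)$ is its number of edges. Starting from $\Xi^0=E$, replace every edge by $R$ repeatedly to obtain $\Xi^1,\Xi^2,\ldots$. This generates a \emph{classical EIGS hierarchical lattice} $\Xi$.
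\end{definition}

Let $\varphi_R(p)$ be the probability that the terminals are connected in Bernoulli bond percolation. By Moore and Shannon~\cite{MS}, $\varphi_R$ has exactly one fixed point $p_c$ in $(0,1)$. Let $\mathfrak C_n$ be the critical cluster of the terminals in $\Xi^n$, conditioned on their connection. The Hausdorff dimension of the lattice is $\dH=\log m/\log\ell$~\cite[Theorem~2.1]{N1}, and the other two \emph{critical dimensions} are
\[
 \dM:=\lim_{n\to\infty}\frac{\log\mathbb E|E(\mathfrak C_n)|}{n\log\ell},\qquad
 \dP:=\lim_{n\to\infty}\frac{\log\mathbb E_{p_c}\#\{\text{pivotal edges of }\Xi^n\}}{n\log\ell}.
\]

Two lattices are in the same \emph{critical-exponent universality class} if four exponents $\beta,\nu,\delta,\eta_{\mathrm{av}}$ agree. We need only the last. Let $\mathcal P_n$ be the set of vertex pairs of $\Xi^n$ at distance between $\ell^n/4$ and $\ell^n/2$, and let $g_n$ be the average over $\mathcal P_n$ of the critical connection probability. Then
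\[
 \eta_{\mathrm{av}}:=2-\dH-\lim_{n\to\infty}\frac{\log g_n}{n\log\ell}.
\]

Write $X[Y]$ for $X$ with every edge replaced by $Y$. A \emph{substitution-multiplicative dimension} is a ratio $\log f(R)/\log\ell(R)$, where $f$ is a positive function on rules with $f(X[Y])=f(X)f(Y)$.

\subsection{Main results}

Section~\ref{sec:prelim} shows that the relevant quantities behave linearly under substitution at $p=1/2$. Section~\ref{sec:order} deduces the first theorem.

\begin{restated}{Theorem}{thm:mult}
There are two rules on which all substitution-multiplicative dimensions agree, but whose mass dimensions and exponents $\eta_{\mathrm{av}}$ differ. Hence no family of such dimensions determines the critical dimensions or the critical-exponent universality class.
\end{restated}

Section~\ref{sec:digits} develops the digit expansion, and Section~\ref{sec:realise} uses it to prescribe the four multipliers of a rule (Theorem~\ref{thm:real}). The second theorem is a special case.

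\begin{restated}{Theorem}{thm:scales}
Let $b>1$ be an integer congruent to $1$ or $19$ modulo $30$. There is a classical EIGS hierarchical lattice with scale $b^{100}$ and
\[
 (\dH,\dM,\dP)=\Bigl(\frac{58}{25},\frac{219}{100},\frac7{10}\Bigr).
\]
In particular, these dimensions occur at the pairwise incommensurate scales $(19\cdot661^k)^{100}$, $k\ge0$.
\end{restated}

These statements contain~\cite[Theorems~3.14 and~5.6]{N2}, and no result of that paper is used in their proofs. Several ideas do come from it: the operation $W(X,Y,Z)$ at $p=1/2$, the $2\times2$ mass matrix, the two rules in Theorem~\ref{thm:mult} and the comparison of their traces, the target exponents, and the plan of prescribing a positive eigenvector by corrections of limited capacity. Amplification by nested bridges goes back to~\cite{MS}. Digit-by-digit synthesis of probabilities and series--parallel duality are familiar for stochastic switching circuits~\cite{ZLB}, and expansions in powers of a rational matrix are studied in~\cite{JT}.

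\section{Preliminaries: responses of fair graphs}\label{sec:prelim}

From now on each edge is open with probability $1/2$. Subsection~\ref{sec:linear} proves a substitution formula, and Subsection~\ref{sec:bridge} evaluates it for the bridge.

\subsection{From percolation to linear algebra}\label{sec:linear}

\begin{definition}
A graph $G$ is \emph{fair} if it is $E$ or a rule with $\varphi_G(1/2)=1/2$. Let $\tau(G)$ be its expected number of pivotal edges, which is $\varphi_G'(1/2)$ by Russo's formula. Given $w=(w_1,w_2)$, assign weight $w_1/2$ to each half of an open edge and $w_2$ to each half of a closed edge. The \emph{mass} of a cluster is the total weight of the half-edges at its vertices. The $2\times2$ matrix $\B_G$ is defined by letting $\B_Gw$ list the expected mass of the cluster of $s$, first given $s\leftrightarrow t$ and then given $s\not\leftrightarrow t$.
\end{definition}

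Thus $\tau(E)=1$ and $\B_E=I$, and a fair rule has $p_c=1/2$.

\begin{lemma}[Compare {\cite[Section~5.1]{N2}}]\label{lem:subst}
Let $S$ be a two-terminal multigraph with $\varphi_S(1/2)=1/2$. Let $\pi_e$ be the probability that its edge $e$ is pivotal, and let $\mathbf N_ew$ be the contribution of the two halves of $e$ to $\B_Sw$. If $G$ arises by replacing each $e$ by a fair graph $G_e$, then
\[
 \varphi_G(1/2)=1/2,\qquad \tau(G)=\sum_e\pi_e\,\tau(G_e),\qquad \B_G=\sum_e\mathbf N_e\B_{G_e}.
\]
All $\pi_e$ and all entries of $\mathbf N_e$ are integer multiples of $2^{1-m(S)}$.
\end{lemma}

\begin{proof}
Declare $e$ open when $G_e$ connects its terminals. These indicators are independent fair bits, and $G$ is crossed exactly when $S$ is. An edge of $G_e$ is pivotal for $G$ exactly when it is pivotal for $G_e$ and $e$ is pivotal for $S$. These two events are independent.

Now condition on all the indicators. If $e$ is open and in the cluster of $s$, then $G_e$ contributes expected mass $(\B_{G_e}w)_1$. If $e$ is closed, then by terminal symmetry $G_e$ contributes $(\B_{G_e}w)_2$ for each endpoint of $e$ in that cluster. This is what $e$ itself would contribute under the weights $\B_{G_e}w$. Finally, each coefficient is an average of integers over $2^{m(S)-1}$ configurations.
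\end{proof}

In particular, if $X,Y$ are fair, then so is $X[Y]$, and $\ell$, $m$, $\tau$ and $\B$ are all multiplicative.

\begin{lemma}\label{lem:dims}
For a fair rule $R$, let $\rho(R)$ be the spectral radius of $\B_R$. Then $\B_R$ has positive entries, and
\[
 \dM=\frac{\log\rho(R)}{\log\ell(R)},\qquad \dP=\frac{\log\tau(R)}{\log\ell(R)}.
\]
\end{lemma}

\begin{proof}
Opening only a shortest terminal path shows that the first row is positive. Opening only one edge at $s$ does the same for the second. The choice $w=(1,0)$ gives $\mathbb E|E(\mathfrak C_n)|=(\B_R^n)_{11}$, which has order $\rho(R)^n$ by the Perron--Frobenius theorem. Also $\tau(\Xi^n)=\tau(R)^n$.
\end{proof}

\subsection{The Wheatstone bridge}\label{sec:bridge}

Put
\[
 K:=\begin{pmatrix}22&18\\5&18\end{pmatrix},\qquad
 J:=\begin{pmatrix}9&12\\3&6\end{pmatrix},\qquad
 KJ-JK=\begin{pmatrix}-6&-6\\3&6\end{pmatrix}.
\]
These matrices have determinants $306=2\cdot3^2\cdot17$, $18$ and $-18$.

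\begin{lemma}[Also see {\cite[Section~5.1]{N2}}]\label{lem:bridge}
If $X,Y,Z$ are fair, then $G=W(X,Y,Z)$ is a fair rule, and
\begin{align*}
 m(G)&=2m(X)+2m(Y)+m(Z),&
 \tau(G)&=\tfrac34\bigl(\tau(X)+\tau(Y)\bigr)+\tfrac18\tau(Z),\\
 \B_G&=\tfrac1{16}K(\B_X+\B_Y)+\tfrac1{16}J\B_Z.
\end{align*}
If $|\ell(X)-\ell(Y)|\le1$, then $\ell(G)=\ell(X)+\ell(Y)$.
\end{lemma}

\begin{proof}
The involution $(s\,t)(u\,v)$ extends to $G$, and the other conditions on a rule pass from $W$ to $G$. The four terminal paths of $W$ give $\ell(G)=\min\{\ell(X)+\ell(Y),\,2\ell(X)+\ell(Z),\,2\ell(Y)+\ell(Z)\}$.

Of the $16$ states of the other edges, $11$ give a crossing when $su$ is open and $5$ when it is closed. For $uv$ these numbers are $9$ and $7$. Hence $W$ is fair, $\pi_{su}=3/8$ and $\pi_{uv}=1/8$. Counting in the same states the open edges and closed half-edges in the cluster of $s$ gives
\[
 16\mathbf N_{su}=\begin{pmatrix}11&9\\5&12\end{pmatrix},\qquad
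 16\mathbf N_{vt}=\begin{pmatrix}11&9\\0&6\end{pmatrix},\qquad
 16\mathbf N_{uv}=\begin{pmatrix}9&12\\3&6\end{pmatrix}.
\]
The edges $sv,ut$ follow by exchanging $u$ and $v$. Now apply Lemma~\ref{lem:subst}.
\end{proof}

Let $\D:=\Z[1/2]$ and fix $\w:=(17,7)$. The \emph{response} of a fair graph is $r(G):=(\tau(G);\B_G\w)\in\D^3$. Then
\begin{equation}\label{eq:rec}
 r(W(X,Y,Z))=\A\bigl(r(X)+r(Y)\bigr)+\C\,r(Z),\qquad
 \A:=\operatorname{diag}\bigl(\tfrac34,\tfrac1{16}K\bigr),\quad
 \C:=\operatorname{diag}\bigl(\tfrac18,\tfrac1{16}J\bigr).
\end{equation}
We use the norm $\|(y;x_1,x_2)\|:=\max\{|y|,|x_1|/17,|x_2|/7\}$. Weighted row sums give
\[
 \|\A\|\le1.89,\qquad\|\C\|\le7/8,\qquad\|\A^{-1}\|\le1.8,\qquad\|\C^{-1}\|\le15.
\]
The entries of $\A^{-1}$ and of $\C^{-1}/8$ have odd denominators.

The \emph{precision} of $z\in\D^3$ is the least $a\ge0$ with $2^az\in\Z^3$. A \emph{tree} is a graph built from $E$ by the operation $W(\cdot,\cdot,\cdot)$, and its \emph{depth} is the depth of nesting. By induction, a tree $G$ has $\|r(G)\|\le m(G)$, and its response has precision at most four times its depth.

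Call a fair graph \emph{standard} if $m\equiv1\pmod4$ and $\tau\equiv1\pmod5$, with congruences read in $\D$. Since $J\equiv0$ and $K\w\equiv\w$ modulo $3$, Lemma~\ref{lem:bridge} gives the following for $G=W(X,Y,Z)$ with standard $X,Y,Z$.
\begin{enumerate}
\item[(C1)] $G$ is standard, $m(G)\equiv m(Z)+4\pmod8$ and $\tau(G)\equiv-\tau(Z)\pmod3$.
\item[(C2)] If $\B_X\w\equiv i\w$ and $\B_Y\w\equiv j\w$ modulo $3$, then $\B_G\w\equiv(i+j)\w\pmod3$.
\end{enumerate}

\section{Why substitution order matters}\label{sec:order}

This section proves the first theorem. We begin by showing that the mass dimension is visible in a critical exponent. The argument follows~\cite[Theorem~3.6]{N2}, except that independence replaces the moment estimates used there.

\begin{lemma}\label{lem:eta}
For a fair rule, $\eta_{\mathrm{av}}=2+\dH-2\dM$.
\end{lemma}

\begin{proof}
Write $\ell,m,\rho$ for the multipliers of $R$. We show that $g_n\asymp(\rho/m)^{2n}$. Each substitution multiplies old distances by $\ell$ and creates vertices within bounded distance of old ones, so $\operatorname{diam}\Xi^n=O(\ell^n)$. Fix $j$ so that the $m^j$ copies of $\Xi^{n-j}$ forming $\Xi^n$, called cells, have diameter at most $\ell^n/24$ for all $n>j$.

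The vertices of a pair in $\mathcal P_n$ lie in different cells. If they are connected, each is joined inside its cell to a terminal of that cell. A cell has $O(\rho^n)$ such vertices in expectation, and different cells are independent. So the expected number of connected pairs is $O(\rho^{2n})$.

Conversely, choose two vertices of $\Xi^j$ whose distance in $\Xi^n$ is within $\ell^n/24$ of $3\ell^n/8$, and a cell at each. Every pair with one vertex in each of these cells lies in $\mathcal P_n$, so $|\mathcal P_n|\asymp m^{2n}$. With probability $2^{-m^j}$ all cells are crossed. Given this, the terminal clusters of the two cells are independent and joined to each other. Each has order $\rho^n$ edges in expectation. The same holds for vertices, because every edge has an endpoint of degree at most $m$. This gives the matching lower bound.
\end{proof}

\begin{theorem}\label{thm:mult}
There are two rules on which all substitution-multiplicative dimensions agree, but whose mass dimensions and exponents $\eta_{\mathrm{av}}$ differ. Hence no family of such dimensions determines the critical dimensions or the critical-exponent universality class.
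\end{theorem}

\begin{proof}
Every multiplicative function, including $\ell$ and $m$, takes the same value on the rules $W[W[W_1[W_1]]]$ and $W[W_1[W[W_1]]]$. Their mass matrices are $M^2N^2$ and $MNMN$, where $M:=\B_W=(2K+J)/16$ and $N:=\B_{W_1}=M+K(M-I)/16$. Thus
\[
 MN-NM=\tfrac1{256}(JK-KJ)(M-I),\qquad M-I=\frac1{16}\begin{pmatrix}37&48\\13&26\end{pmatrix},
\]
so the commutator is invertible. A traceless $2\times2$ matrix $V$ has $\det V=-\frac12\operatorname{tr}V^2$. Therefore
\[
 \operatorname{tr}(M^2N^2)-\operatorname{tr}(MNMN)=\det(MN-NM)\ne0 .
\]
Two $2\times2$ matrices with equal determinants and different traces have no common nonzero eigenvalue. The Perron roots therefore differ, and Lemmas~\ref{lem:dims} and~\ref{lem:eta} finish the proof.
\end{proof}

\section{Digit expansions and exact corrections}\label{sec:digits}

This section provides graphs whose response can be adjusted exactly while their number of edges stays fixed. Subsection~\ref{sec:reservoir} describes the adjustments available in one such graph. Subsection~\ref{sec:residues} shows that three of them together avoid all obstructions at odd primes other than $3$ and $5$. Throughout, $h:=200$.

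\subsection{Chains and reservoirs}\label{sec:reservoir}

Each of $\Gamma_0,\Gamma_1$ adds $36$ edges. Put $\delta_0:=r(W)-r(E)=(\frac58;\frac{965}{16},\frac{403}{16})$. Then $r(W_1)=r(W)+\A\delta_0$ and $r(W_2)=r(W)+\C\delta_0$, so for every fair $Z$,
\[
 r(\Gamma_1Z)-r(\Gamma_0Z)=\sigma:=\A(\A-2\C)\delta_0=\bigl(\tfrac{15}{64};2^{-11}\xi\bigr),\qquad \xi:=(28939,16682).
\]

\begin{definition}
A \emph{chain} of length $k$ is a tree $\Gamma_{\epsilon_0}\cdots\Gamma_{\epsilon_{k-1}}(E)$ with $\epsilon_j\in\{0,1\}$. A \emph{reservoir} of length $k$ is obtained from $2^h$ chains of length $k$ by $h$ rounds of merging in pairs through $(X,Y)\mapsto W(X,Y,E)$. It is \emph{neutral} if half of its chains are $\Gamma_0^k(E)$ and half are $\Gamma_1^k(E)$.
\end{definition}

Every chain has response of norm at most $288$, since $\|r(\Gamma_\epsilon Z)\|\le36+\frac78\|r(Z)\|$. The response of a reservoir is $\A^h$ times the sum of the responses of its chains, plus a constant of precision at most $4h$. Each unit of length costs $36\cdot4^h$ edges. Resetting the switches of a neutral reservoir changes its response by
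\begin{equation}\label{eq:digits}
 \A^h\sum_{j<k}n_j\C^j\sigma,
\end{equation}
where the $n_j$ are arbitrary integers with $|n_j|\le2^{h-1}$.

Let $\Lambda$ be the matrix with columns $\sigma,\C\sigma,\C^2\sigma$, and put $\N:=\Lambda\D^3$.

\begin{lemma}\label{lem:Lambda}
The module $\N$ contains $(15;0,0)$ and $(0;\xi)$. We have $\det\Lambda=\pm2^{-37}\Delta$ for an odd positive integer $\Delta<2^{36}$, and $\Delta\Lambda^{-1}$ is an integer matrix. The coordinates of $\Lambda^{-1}z$ have modulus at most $4000\|z\|$.
\end{lemma}

\begin{proof}
The polynomial $Q(x):=128x^2-120x+9$ annihilates $J/16$, and $Q(1/8)=-4$. Hence $Q(\C)\sigma=(-\frac{15}{16};0,0)$, which gives the first assertion. Replacing the last column of $\Lambda$ by $Q(\C)\sigma/128$ gives
\[
 \det\Lambda=\pm45\cdot2^{-37}(\xi_1^2-\xi_1\xi_2-4\xi_2^2),\qquad \xi_1^2-\xi_1\xi_2-4\xi_2^2=-758451173 .
\]
The columns have precision at most $11$, $15$ and $19$, so the cofactors lie in $2^{-34}\Z$. This proves integrality. Finally, divide the rows of $\Lambda$ by $1,17,7$. The entries are then at most $1.17$ and the determinant is at least $0.00208$ in modulus. Cramer's rule gives the bound $6\cdot1.17^2/0.00208<4000$.
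\end{proof}

For $k\ge3$, call $z\in\mathbb Q^3$ \emph{$k$-fine} if the coordinates of $\C^{3-k}z$ have odd denominators. Such vectors form a group. Because $\C^{-1}/8$ has odd denominators, there are two sources of them.
\begin{enumerate}
\item[(F1)] If $2^{3(k-3)}z$ has odd denominators, then $z$ is $k$-fine.
\item[(F2)] If $X$ is a chain of length $k$, then $2^{24}r(X)$ is $k$-fine.
\end{enumerate}
For (F2), note that $r(X)=\sum_{j\le k}\C^jy_j$, where each $y_j$ has precision at most $12$. After multiplication by $\C^{3-k}$ no exponent exceeds three, and $2^{12}\C^3$ is an integer matrix.

\begin{proposition}\label{prop:digits}
Let $z\in\N$ be $k$-fine, with $\|z\|\le2^h/10^4$. Then a neutral reservoir of length $k$ can be reset so that its response changes by exactly $\A^hz$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the integer span of the vectors $\C^j\sigma$ with $j<k$. It contains $\Lambda\Z^3$, so $2^az\in\mathcal L$ for some $a$. It also contains $\C^{k-3}\Lambda\Z^3\supseteq\Delta\C^{k-3}\Z^3$, so an odd multiple of $z$ lies in $\mathcal L$. By B\'ezout's identity $z\in\mathcal L$. That is, $z=f_0(\C)\sigma$ for an integer polynomial $f_0$ of degree less than $k$.

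It remains to make the coefficients small. The matrix $\C$ is annihilated by
\[
 P(x):=(8x-1)Q(x)=1024x^3-1088x^2+192x-9 .
\]
Divide over $\mathbb Q$ to get $f_0=Pg+f_1$ with $\deg f_1\le2$. The coefficient vector of $f_1$ is $\Lambda^{-1}z$. Rounding each coefficient of $g$ down, put
\[
 f:=f_0-P\lfloor g\rfloor=f_1+P\,(g-\lfloor g\rfloor).
\]
The first expression shows that $f$ is an integer polynomial of degree less than $k$ with $f(\C)\sigma=z$. The second bounds its coefficients by $4000\|z\|+2313\le2^{h-1}$. Use them in~\eqref{eq:digits}.
\end{proof}

\subsection{Three reservoirs and the odd primes}\label{sec:residues}

Put $\U:=\C\A^{h+1}$. We shall place three reservoirs so that the vector $z$ of Proposition~\ref{prop:digits} acts on the whole graph as $\U z$, $\A\U z$ or $\C\U z$.

\begin{lemma}\label{lem:residues}
For every $e\in15\cdot3^{h+1}\D\times3\D^2$ there are $z_2,z_3\in\N$, of norm at most $2^{-900}$ and precision at most $4000$, such that $e-\A\U z_2-\C\U z_3\in\U\N$.
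\end{lemma}

\begin{proof}
We first ignore the bounds. Put $\zeta:=\frac13JK^{h+1}\xi\in\Z^2$. By Lemma~\ref{lem:Lambda}, the module $\U\N+\A\U\N+\C\U\N$ contains
\[
 (15\cdot3^{h+1};0,0),\qquad(0;3\zeta),\qquad(0;3K\zeta),\qquad(0;3J\zeta).
\]
So it suffices to show that $\zeta,K\zeta,J\zeta$ generate $\D^2$, that is, that they span modulo every odd prime $q$.

Modulo $3$ we have $K\xi\equiv\xi\equiv(1,2)$. Hence $\zeta\equiv(2,2)$ and $K\zeta\equiv(2,1)$, which are independent.

Let $q\ge5$. The coordinates of $\xi$ are coprime, $J$ is invertible modulo $q$, and so is $K$ unless $q=17$. Modulo $17$ we have $\xi\equiv(5,5)$ and $K\xi\equiv6\xi$. Thus $\zeta\not\equiv0$ in all cases. If the three vectors did not span, $\zeta$ would be a common eigenvector of $K$ and $J$. It would then be killed by $KJ-JK$, whose determinant is $-18$. This is impossible.

For the bounds, note that the odd part of $|\det(\U\Lambda)|$ is $\Delta':=9\cdot459^{h+1}\Delta<2^{2000}$, and that $\Delta'\D^3\subseteq\U\N$. We may therefore alter $\Lambda^{-1}z_2$ and $\Lambda^{-1}z_3$ by any elements of $\Delta'\D^3$. Every class of $\D/\Delta'\D$ has a representative $2^{-3000}a$ with $0\le a<\Delta'$. Choose these.
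\end{proof}

\section{How to prescribe the four multipliers}\label{sec:realise}

Subsection~\ref{sec:coarse} gives one family of graphs for the length, one for the pivotal count and one for the mass. Subsection~\ref{sec:assembly} combines them with the reservoirs.

\subsection{Three approximating families}\label{sec:coarse}

Define $L_1:=E$ and $L_n:=W(L_{\lceil n/2\rceil},L_{\lfloor n/2\rfloor},E)$. This tree has depth $\lceil\log_2n\rceil$. Each operation $W(X,Y,E)$ satisfies
\begin{equation}\label{eq:outer}
 m+\tfrac13=2\bigl(m(X)+\tfrac13\bigr)+2\bigl(m(Y)+\tfrac13\bigr),\qquad
 \tau+\tfrac14=\tfrac34\bigl(\tau(X)+\tfrac14\bigr)+\tfrac34\bigl(\tau(Y)+\tfrac14\bigr).
\end{equation}
Together with Lemma~\ref{lem:bridge} and (C2), this gives
\begin{equation}\label{eq:length}
 \ell(L_n)=n,\qquad m(L_n)\le6n^2,\qquad\tau(L_n)\le2n^{0.585},\qquad\B_{L_n}\w\equiv n\w\pmod3 .
\end{equation}
By~\eqref{eq:outer}, every reservoir also has $\tau\le289\,(3/2)^h<19^{30}$.

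\begin{lemma}\label{lem:amp}
For every real $y\ge1$ there is a tree $G$ of depth at most $y+1$ with
\[
 |\tau(G)-y|\le1,\qquad\|r(G)\|\le5y^{3.04},\qquad m(G)\le6y^{3.18}.
\]
\end{lemma}

\begin{proof}
Let $G_0:=E$, $G_1:=W$ and $G_n:=W(G_{n-1},G_{n-1},G_{n-2})$. Induction gives
\[
 \tau(G_n)\ge1.578^n,\qquad\|r(G_n)\|\le\tfrac54\,4^n,\qquad m(G_n)\le\tfrac54\,4.25^n .
\]
Take the least $n$ with $1.578^n\ge y$. Since $4\le1.578^{3.04}$ and $4.25\le1.578^{3.18}$, the tree $G_n$ meets the three upper bounds on depth, norm and size. Now grow its defining expression from $E$, replacing one symbol $E$ by $W$ at a time. Each step adds to the response a product of matrices $\A,\C$ applied to $\delta_0$. This vector is nonnegative, with first coordinate at most $5/8$. Stop as soon as $\tau\ge y$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every real $S\ge10^{12}$ there is a standard graph $H$ with $m(H)\le S$ and $\|r(H)-(0;2S,S)\|\le200$, whose response has precision at most $40\sqrt S$.
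\end{lemma}

\begin{proof}
Let $n$ be a multiple of $20$ and let $Y_1,\ldots,Y_n$ be standard rules. In the bridge, replace each of $su,vt$ by the \emph{bundle} of $Y_1,\ldots,Y_n$ in parallel, and each of $ut,sv$ by a path of $n$ edges. The result $H=H(Y_1,\ldots,Y_n)$ is a rule with $m(H)=1+2\sum_i(m(Y_i)+1)\equiv1\pmod4$. We shall use it only when $2^{-n}m(H)\le1/10$.

\emph{Crossing and pivotal edges.}
If bundles, paths and the central edge are crossed with probabilities $x,y,z$, then $H$ is crossed with probability
\[
 z(x+y-xy)^2+(1-z)\bigl(1-(1-xy)^2\bigr).
\]
Here $y=2^{-n}$, $x=1-y$ and $z=1/2$, so $H$ is fair. With $q:=xy$, differentiation gives
\[
 \tau(H)=2(1-q)^2-1+2^{1-n}(1-q)\Bigl(n+\sum_i\tau(Y_i)\Bigr)\le2 .
\]
Modulo $5$ we have $2^n\equiv1$ and $q\equiv n\equiv0$, so $H$ is standard.

\emph{Mass.}
For a fair graph $Y$, let $\kappa(Y):=\frac12(\B_Y\w)_1+(\B_Y\w)_2$. This is the expected mass of the union of its terminal clusters, and $\kappa(W)=2267/32\approx70.84$. Let $M_1,M_2$ be the masses attached to the terminals inside the bundles $su$ and $vt$. Each has mean $\Sigma:=\sum_i\kappa(Y_i)$. Let $\omega$ indicate that $uv$ is open; it is independent of $M_1,M_2$.

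Outside an event of probability at most $4\cdot2^{-n}$, both bundles are crossed and neither path is. Then $s\leftrightarrow t$ exactly when $\omega=1$, and the cluster of $s$ has mass $M_1+\omega M_2$, plus contributions from $uv$ and the paths. An open run from one of the four path ends touches at most two edges in expectation, and each edge weighs at most $17$. Hence both coordinates of $\B_H\w-(2\Sigma,\Sigma)$ have modulus at most
\[
 2\cdot17\bigl(9+4\cdot2^{-n}m(H)\bigr)\le350 .
\]

\emph{Choice of the bundle.}
Take a multiple $n_0$ of $20$ in $[\sqrt S/2,\sqrt S]$, and let $Y:=H(W,\ldots,W)$ with $n_0$ entries. Then $m(Y)=12n_0+1$ and $141n_0\le\kappa(Y)\le142n_0$. Write $S=a\kappa(Y)+S'$ with $a\in\Z$ and $\kappa(Y)\le S'<2\kappa(Y)$. Choose an integer $a'$ within $10$ of $S'/\kappa(W)$ such that $20$ divides $n:=a+a'$. Then $0\le a\le S/(141n_0)$ and $n_0\le a'\le5n_0$, so $n_0\le n\le6\sqrt S$.

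Build $H$ from $a$ copies of $Y$ and $a'$ copies of $W$. It has $m(H)\le1+25an_0+12a'\le S$ and $|\Sigma-S|\le710$, so the error has norm at most $(710+350)/7<200$. Lemma~\ref{lem:subst}, applied to the skeleton with $4n+1$ edges, bounds the precision by $4n+m(Y)\le40\sqrt S$.
\end{proof}

\subsection{Infinitely many scales in one class}\label{sec:assembly}

\begin{theorem}\label{thm:real}
Let $b\ge19$ be real, and let $\ell,m,\rho,\tau$ be integers with
\begin{gather*}
 4\le\ell\le2b^{100},\qquad m\ge b^{232},\qquad b^{219}\le\rho\le2b^{219},\qquad b^{61}\le\tau\le b^{70},\\
 m\equiv1\pmod8,\qquad\tau\equiv1\pmod{15},\qquad\rho\equiv\ell\pmod3 .
\end{gather*}
Then there is a fair rule $R$ with $(\ell(R),m(R),\rho(R),\tau(R))=(\ell,m,\rho,\tau)$.
\end{theorem}

\begin{proof}
A positive eigenvector of $\B_R$ belongs to its Perron root. It therefore suffices to obtain the right length, the right number of edges and the response $r_*:=(\tau;\rho\w)$.

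Halve $\ell$ twice, as evenly as possible, to write $\ell=(\ell_1+\ell_2)+(\ell_3+\ell_4)$. Our rule has the form
\[
 R=W\Bigl(W\bigl(L_{\ell_1},L_{\ell_2},W(F_2,E,E)\bigr),\;
 W\bigl(L_{\ell_3},L_{\ell_4},H_1\bigr),\;
 W\bigl(F_1,G,W(F_3,H_2,T)\bigr)\Bigr),
\]
where the $F_i$ are reservoirs and all the parts are standard. Whatever they are, $R$ is a standard rule with $\ell(R)=\ell$, and $\B_R\w\equiv\ell\w\pmod3$ by~\eqref{eq:length} and (C2). By~\eqref{eq:rec}, the parts enter $r(R)$ with the following weights.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Part & $G$ & $H_1,\ H_2$ & $T$ & $F_2,\ F_3$ & $F_1$\\
\midrule
Weight & $\C\A$ & $\A\C,\ \C^2\A$ & $\C^3$ & $\A\C\A,\ \C^2\A$ & $\C\A$\\
Purpose & pivotal count & mass & $m$, and $\tau$ modulo $3^{h+2}$ & residues & final error\\
\bottomrule
\end{tabular}
\end{center}
Put $k_0:=3^{h+1}<19^{76}$ and $\mu:=72\cdot4^h<19^{96}$. Initially, all three reservoirs are neutral of length $k_0$, and $G=H_1=H_2=T=E$. Then~\eqref{eq:length} gives $\|r(R)\|\le m(R)\le b^{203}$ and $\tau(R)\le b^{60}$.

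\medskip\noindent\textbf{A bounded error.}
Let $(\tau^\circ;x^\circ)$ denote $r(R)$ minus the contributions of $H_1$ and $H_2$. The weight of $\tau(G)$ is $3/32$. So Lemma~\ref{lem:amp}, for a suitable $y\le11b^{70}$, gives $G$ with $|\tau^\circ-\tau|\le1$. With this choice,
\[
 \|(0;x^\circ)\|\le b^{203}+10\,(11b^{70})^{3.04}\le\rho/300 .
\]
The weights of $H_1,H_2$ send the mass direction $(2,1)$ to
\[
 p_1=(876,366)/2^8,\qquad p_2=(12294,4806)/2^{12}.
\]
In this basis, $\w$ has coordinates $3.85\ldots$ and $1.27\ldots$, while a mass vector of norm one has coordinates of modulus at most $200$. Hence $\rho\w-x^\circ=S_1p_1+S_2p_2$ with $\rho/2\le S_i\le5\rho$. Take $H_i$ from Lemma~\ref{lem:heavy} with $S=S_i$. Now $\|r_*-r(R)\|\le801$.

\medskip\noindent\textbf{The number of edges.}
Let $\Phi(Z):=W(E,E,Z)$. Give $F_1$ a new length $k$, keeping it neutral, and put
\[
 T:=\Gamma_{\epsilon_0}\cdots\Gamma_{\epsilon_{k_0-1}}\Phi^i(E).
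\]
Then $m(R)=m_0+\mu k+4i$, where $m_0\equiv1\pmod4$ does not depend on $k$, $i$ or any switch. Lemmas~\ref{lem:amp} and~\ref{lem:heavy} give $m_0\le b^{231}$. We can therefore arrange $m(R)=m$ with $0\le i<\mu$ and $k\ge b^{135}$.

For all values of the $\epsilon_j$ we have $\|r(T)\|\le288$, as for chains. Lengthening $F_1$ changes $r(R)$ by at most $2^{2h+1}\cdot289\,(7/8)^{k_0}<1$. Thus $\|r_*-r(R)\|\le1100$. Only switches are changed from now on, so $\ell(R)$ and $m(R)$ are final.

\medskip\noindent\textbf{The residues.}
The rule $R$ arises from $E$ by $3+k_0+i$ operations $Z\mapsto W(X,Y,Z)$ with standard $X,Y$. Since $m\equiv1\pmod8$, (C1) shows that this number is even, and hence that $\tau(R)\equiv1\pmod3$. As $R$ is standard, $\tau-\tau(R)\in15\D$.

Turning on $\epsilon_j$ adds $15\cdot8^{-j-5}$ to $\tau(R)$. The subset sums of $3^{h+1}$ units modulo $3^{h+1}$ cover all residues, because a nonempty proper set of residues is never invariant under adding a unit. So we may choose the $\epsilon_j$ with $\tau-\tau(R)\in15\cdot3^{h+1}\D$. Also $\rho\w-\B_R\w\equiv(\rho-\ell)\w\equiv0\pmod3$.

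Lemma~\ref{lem:residues} now applies to $e=r_*-r(R)$. The resulting $z_2,z_3$ are $k_0$-fine by (F1), so Proposition~\ref{prop:digits} realises them in $F_2,F_3$. This moves $r(R)$ by less than one. Afterwards
\[
 r_*-r(R)=\U z\quad\text{with}\quad z\in\N,\qquad
 \|z\|\le15\cdot1.8^{h+1}\cdot2000\le2^h/10^4,
\]
where the last inequality follows from $(10/9)^{200}>10^9$.

\medskip\noindent\textbf{The exact correction.}
Since $F_1$ is still neutral,
\[
 r(R)=r'+2^{h-1}\,\U\bigl(r(\Gamma_0^kE)+r(\Gamma_1^kE)\bigr),
\]
where $r'$ collects all contributions other than those of the chains of $F_1$. These come from trees of depth at most $b^{100}$ and from $H_1,H_2$, whose responses have precision at most $b^{112}$. So $r'$ has precision at most $b^{113}\le3(k-3)$. Now
\[
 z=\U^{-1}(r_*-r')-2^{h-1}\bigl(r(\Gamma_0^kE)+r(\Gamma_1^kE)\bigr).
\]
The first term is $k$-fine by (F1), because $\U^{-1}$ has odd denominators. The second is $k$-fine by (F2). Proposition~\ref{prop:digits} resets $F_1$ so as to add exactly $\U z$ to $r(R)$, which gives $r(R)=r_*$.
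\end{proof}

\begin{theorem}\label{thm:scales}
Let $b>1$ be an integer congruent to $1$ or $19$ modulo $30$. There is a classical EIGS hierarchical lattice with scale $b^{100}$ and
\[
 (\dH,\dM,\dP)=\Bigl(\frac{58}{25},\frac{219}{100},\frac7{10}\Bigr).
\]
In particular, these dimensions occur at the pairwise incommensurate scales $(19\cdot661^k)^{100}$, $k\ge0$.
\end{theorem}

\begin{proof}
Such an integer is odd and at least $19$, with $b\equiv1\pmod3$ and $b\equiv\pm1\pmod5$. Hence $(\ell,m,\rho,\tau)=(b^{100},b^{232},b^{219},b^{70})$ satisfies the hypotheses of Theorem~\ref{thm:real}, and Lemma~\ref{lem:dims} gives the dimensions. Since $661\equiv1\pmod{30}$, we may take $b=19\cdot661^k$. If $(19\cdot661^k)^i=(19\cdot661^l)^j$ with positive integers $i,j$, then the powers of $19$ force $i=j$, and so $k=l$.
\end{proof}

\subsection{Discussion}

By~\cite[Theorem~3.9]{N2}, which we have neither used nor reproved, lattices with equal critical dimensions lie in one critical-exponent universality class. Theorem~\ref{thm:scales} therefore exhibits in one class the scales $b^{100}$ for a set of integers $b$ of density $1/15$. Theorem~\ref{thm:real} also covers the other multipliers obtained by computer in~\cite{N2}: those with $b=739$, and $(19^{100}+480,19^{232},19^{219},19^{70})$, which gives three transcendental but rationally proportional dimensions.

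Our ranges were chosen only to include $b=19$, and the congruences reflect the arithmetic of the bridge. This leaves two questions.
\begin{enumerate}
\item Can the three congruences in Theorem~\ref{thm:real} be removed by using other fair graphs?
\item Which rational triples are the critical dimensions of a classical EIGS hierarchical lattice, and does each of them occur at incommensurate scales?
\end{enumerate}

\end{document}
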